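\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Bm}{\mathsf{B}}
\newcommand{\Qm}{\mathsf{Q}}
\newcommand{\Xm}{\mathsf{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\ov}{\overline}

\title[Elementary Galois descent for hyperelliptic curves]{Elementary Galois
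descent for hyperelliptic curves with tamely cyclic reduced automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H25; 14H37; 14Q05}
\keywords{Hyperelliptic curve; field of moduli; Galois descent; norm equation}

\begin{document}

\begin{abstract}
  Lercier, Ritzenthaler and Sijsling showed that a norm equation for an at most
  quadratic extension decides whether a hyperelliptic curve with nontrivial
  tamely cyclic reduced automorphism group has a hyperelliptic equation over its
  field of moduli. We give a short proof of their theorem that uses only Galois
  theory and basic facts on hyperelliptic curves. One rescaling of the variable
  produces the quadratic extension, and one M\"obius transformation turns a
  solution of the norm equation into a descent.

  The same method decides when the curve has a model of any kind over its field
  of moduli. It also gives a formula for the obstruction that needs no
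  genericity hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field of characteristic different from $2$, with algebraic
closure $K$, and let $\Xm$ be a hyperelliptic curve of genus $g \geq 2$ over $K$
that is isomorphic to each of its conjugates over $k$. One says that $\Xm$ has
\emph{field of moduli} $k$. A question going back to Weil~\cite{weil} asks
whether $\Xm$ has a model over $k$, called a \emph{descent}. One may further ask
for a \emph{hyperelliptic descent}, meaning a model $y^2 = f_0(x)$ with $f_0 \in
k[x]$.

Mestre~\cite{mestre} observed that the two questions agree when $g$ is even.
Huggins~\cite{huggins} proved that both have a positive answer unless the
reduced automorphism group of $\Xm$ is \emph{tamely cyclic}, that is, cyclic of
an order $n$ that is invertible in $k$. The tamely cyclic case with $n > 1$ was
settled by Lercier, Ritzenthaler and Sijsling~\cite{lrs}. They attach to $\Xm$ a
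type $(i,n,m)$, an extension $L | k$ of degree at most $2$, and a class in $k^*
/ \Nm_{L|k}(L^*)$, the \emph{norm obstruction}. Their main
theorem~\cite[Thm.3.14]{lrs} says that $\Xm$ has an equation in normal form over
$L$, and that it descends hyperelliptically exactly when this class is trivial,
which is automatic for certain types. A second result~\cite[Thm.3.19]{lrs}
provides a descent whenever $n$ and $g$ are odd.

The proof of the main theorem in~\cite{lrs} has four stages. First, descent and
hyperelliptic descent are shown to be equivalent for even $n$, by applying a
theorem of Cardona and Quer~\cite{carquer} to an auxiliary curve of genus $2$.
Second, with a theorem of D\`ebes and Emsalem~\cite{debems}, the problem is
reduced to finding a rational point on the canonical model $\Bm_0$ of $\Xm /
\Aut(\Xm)$. Third, separating systems of invariants are built for each vanishing
pattern of the coefficients, which gives a model over $L$. Fourth, the cocycle
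defining $\Bm_0$ is computed.

The closest other work concerns finite subsets of $\PP^1$. Following
Marinatto~\cite{marinatto}, Bresciani~\cite{bresciani} determined when such a
set descends to $\PP^1$ or to a conic over its field of moduli. His arguments
use gerbes and work over any field. They give a conceptual replacement for the
first two stages, after which the model over $L$ and the conic $\Bm_0$ still
have to be found.

Here we replace all four stages by a direct argument. Write $\Xm$ as $y^2 =
x^{\varepsilon} F(x^n)$, and let $R$ be the set of roots of $F$. Every conjugate
of $R$ has the form $cR$ or $c/R$. After a suitable rescaling of $R$, the only
possible conjugates are $R$ and $r/R$, for a single $r \in k^*$. This gives $L$
and the obstruction at once. If $r$ is a norm, then a second rescaling makes $r
= 1$, and the substitution $x = (u + \sqrt{d})/(u - \sqrt{d})$, where $L =
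k(\sqrt{d})$, yields an equation over $k$. Conversely, given an equation over
$k$, the value of $x^n$ at a rational point of the underlying line has norm $r$.

Several ingredients come from earlier work, although we prove them where they
are needed. The use of the normalizer in Lemma~\ref{lem:rigid}
follows~\cite[Lem.3.3]{huggins} and~\cite[Prop.2.4]{lrs}. Our rescaling is the
normalization of points in weighted projective space by Lercier and
Ritzenthaler~\cite[Sec.1.4]{lr}; we apply it to the coefficients of $F$, where
\cite{lrs} applies it to invariants. The substitution above is the classical
Cayley transformation, which also underlies~\cite[Prop.3.16]{lrs}. In
Theorem~\ref{thm:general}, the factor $r^{(n-1)/2}$ is taken from the proof
of~\cite[Thm.3.19]{lrs}, the argument for even $g$ is Mestre's, and that for
even $n$ makes explicit a special case of a lemma attributed to Witt
in~\cite[Lem.1.9]{lrs}.

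Section~\ref{sec:forms} sets up the normal forms, and Section~\ref{sec:inv}
constructs $L$ and $r$. In Section~\ref{sec:descent} we prove the two theorems
of~\cite{lrs} in full, as Theorems~\ref{thm:main} and~\ref{thm:general}.
Section~\ref{sec:ex} redoes three examples from~\cite{lrs} by hand, and
Section~\ref{sec:conc} concludes. The results are summarized in
Table~\ref{tab:results}.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.15}
  {\small
  \begin{tabular}{|l|c|c|}
    \hline
    Type $(i,n,m)$ with $n > 1$ & Hyperelliptic descent & Descent \\
    \hline\hline
    $i = 1$ or $m$ odd & always & always \\ \hline
    $i \neq 1$, $m$ even, $ng$ odd & iff obstruction trivial & always \\ \hline
    $i \neq 1$, $m$ even, $ng$ even & iff obstruction trivial &
      iff obstruction trivial \\ \hline
  \end{tabular}}\medskip
  \caption{Existence of models over the field of moduli.\label{tab:results}}
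\end{table}

\subsection*{Notation}

We keep $k$, $K$, $\Xm$ and $g$ as above and put $\Gamma = \Gal(K|k)$. The
reduced automorphism group $\Aut(\Xm)/\iota$, where $\iota$ is the hyperelliptic
involution, is always tamely cyclic of order $n > 1$. An affine equation stands
for the associated smooth projective curve. The Galois action is written as a
superscript, and conjugation in a quadratic extension as a bar. We write $\CG_n
\subset \PGL_2(K)$ for the group of maps $x \mapsto \zeta x$ with $\zeta^n = 1$.
For $c \in K^*$, the images of a set $R \subset \PP^1(K)$ under $t \mapsto ct$
and $t \mapsto c/t$ are denoted by $cR$ and $c/R$.

\section{Branch loci and normal forms}\label{sec:forms}

\subsection{Branch loci}\label{sec:branch}

We use the following standard facts; see~\cite[Prop.IV.5.3]{hartshorne}
and~\cite[Sec.1]{lr}. The curve $\Xm$ is a double cover of $\PP^1$ in a unique
way up to $\PGL_2(K)$. Its branch locus $W$ has $2g+2$ points, the
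$\PGL_2(K)$-orbit of $W$ determines $\Xm$, and the stabilizer of $W$ is the
reduced automorphism group. The canonical map identifies $\Xm/\iota$ with a
curve of degree $g-1$ in $\PP^{g-1}$.

In particular, $\Xm$ descends hyperelliptically if and only if some
$\PGL_2(K)$-translate of $W$ is $\Gamma$-stable. For any descent $\Xm_0$, the
quotient $\Qm_0 = \Xm_0/\iota$ is a curve of genus $0$ over $k$, the branch
locus $W_0 \subset \Qm_0(K)$ is $\Gamma$-stable, and there is a $K$-isomorphism
\begin{equation}\label{eq:phi}
  \varphi : \Qm_0 \longrightarrow \PP^1 \quad \text{with} \quad
  \varphi(W_0) = W .
\end{equation}
The descent is hyperelliptic when $\Qm_0 \cong \PP^1$ over $k$.

\subsection{Normal forms and their conjugates}

Diagonalizing a generator of the stabilizer of $W$, we obtain a coordinate $x$
in which this stabilizer is $\CG_n$. Then
\begin{equation*}
  W = E \cup \{ x \in K^* : x^n \in R \}
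\end{equation*}
with $E \subset \{0,\infty\}$ and $R \subset K^*$ finite and nonempty. Put $i =
\# E$ and $m = \# R$. If $i = 1$, then we arrange that $E = \{\infty\}$. With
$\varepsilon = 1$ for $i = 2$ and $\varepsilon = 0$ otherwise, $\Xm$ is given by
\begin{equation}\label{eq:form}
  y^2 = x^{\varepsilon} F(x^n), \qquad F(t) = a_m t^m + \dots + a_1 t + a_0 ,
\end{equation}
where $F$ is separable with set of roots $R$, so that $a_0 a_m \neq 0$.

\begin{definition}[{\cite[Defs.2.1, 3.1]{lrs}}]
  The curve $\Xm$ and the equation~\eqref{eq:form} are said to be of \emph{type}
  $(i,n,m)$.
\end{definition}

Replacing $R$ by $cR$ amounts to rescaling $x$, so it gives another equation of
the same type for $\Xm$. Let $N$ be the group of maps $t \mapsto ct$ if $i = 1$,
and the group of maps $t \mapsto c t^{\pm 1}$ if $i \neq 1$, where $c$ runs over
$K^*$.

\begin{lemma}\label{lem:rigid}
  \begin{enumerate}[(i)]
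    \item The stabilizer of $R$ in $N$ is trivial.
    \item For each $\sigma \in \Gamma$ there is a unique $\nu_\sigma \in N$ with
      $\nu_\sigma(R) = R^\sigma$. Every $A \in \PGL_2(K)$ with $A(W) = W^\sigma$
      satisfies $A(x)^n = \nu_\sigma(x^n)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) If the element $t \mapsto c t^{\pm 1}$ of $N$ preserves $R$ and $a^n = c$,
  then $x \mapsto a x^{\pm 1}$ preserves $W$. This map therefore lies in
  $\CG_n$, so the exponent is $+1$ and $c = 1$.

  (ii) Some $A$ as in the statement exists, since $\Xm \cong \Xm^\sigma$. Both
  $W$ and $W^\sigma$ have stabilizer $\CG_n$, so any such $A$ normalizes $\CG_n$
  and permutes its fixed points $0$ and $\infty$. Thus $A(x) = a x^{\pm 1}$.
  Moreover $A(E) = E$, so the exponent is $+1$ if $i = 1$. Hence $t \mapsto a^n
  t^{\pm 1}$ lies in $N$ and sends $R$ to $R^\sigma$. Uniqueness follows
  from~(i).
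\end{proof}

\section{Invariants}\label{sec:inv}

\subsection{The invariant extension}

Let $S = \{ j \geq 1 : a_j \neq 0 \}$ and $\delta = \gcd(S)$. The separable
polynomial $F$ is a polynomial in $t^\delta$. So $\delta$ is invertible in $k$
and $R$ is stable under the $\delta$-th roots of unity, whence $\delta = 1$ by
Lemma~\ref{lem:rigid}(i). Fix integers $e_j$ with $\sum_{j \in S} j e_j = 1$,
and put
\begin{equation*}
  w(F) = \prod_{j \in S} (a_j / a_0)^{e_j} .
\end{equation*}
The same formula defines $w(H)$ for every separable polynomial $H$ in which the
same monomials occur as in $F$, and we have
\begin{equation}\label{eq:weight}
  w(a H(ct)) = c \, w(H) \qquad (a, c \in K^*).
\end{equation}
Call $H$ \emph{normalized} if $H(0) = w(H) = 1$. By~\eqref{eq:weight}, the
polynomial
\begin{equation}\label{eq:P}
  P(t) = a_0^{-1} F(t / w(F)) = \sum_{j=0}^m b_j t^j , \qquad
  b_j = \frac{a_j}{a_0 \, w(F)^j} ,
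\end{equation}
is normalized. From now on $R$, $W$ and $\nu_\sigma$ refer to the equation $y^2
= x^\varepsilon P(x^n)$ of $\Xm$. We put $L = k(b_1, \dots, b_m)$.

\begin{proposition}\label{prop:L}
  We have $[L:k] \leq 2$, and $L = k$ if $i = 1$. If $L \neq k$, then there is
  an $r \in k^*$ such that
  \begin{equation}\label{eq:nu}
    \nu_\sigma(t) =
    \begin{cases}
      t & \text{if $\sigma$ is trivial on $L$,} \\
      r/t & \text{otherwise.}
    \end{cases}
  \end{equation}
\end{proposition}
\begin{proof}
  All conjugates of $P$ are normalized. By~\eqref{eq:weight}, two normalized
  polynomials are equal as soon as their sets of roots differ by a scalar
  factor. By Lemma~\ref{lem:rigid}, each $R^\sigma$ is a scalar multiple of $R$
  or of $1/R$, and always of $R$ if $i = 1$. Hence $P$ has at most two
  conjugates, and only one if $i = 1$.

  Suppose that there are two, with sets of roots $R$ and $\ov{R}$. Then $\ov{R}
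  = r/R$ for a unique $r \in K^*$, which gives~\eqref{eq:nu}. This relation is
  symmetric in $R$ and $\ov{R}$, and $\Gamma$ permutes these two sets. So every
  conjugate of $r$ satisfies it too, and $r \in k$ by uniqueness.
\end{proof}

\subsection{The norm obstruction}

We write $\Nm$ for the norm from $L$ to $k$.

\begin{definition}\label{def:obs}
  The field $L$ is the \emph{invariant extension} of $k$. The \emph{norm
  obstruction} is the class of $r$ in $k^* / \Nm(L^*)$; it is trivial if $L =
  k$.
\end{definition}

If $L \neq k$, then rescaling by an element $\lambda \in L^*$ has the following
effect:
\begin{equation}\label{eq:scale}
  R' = \lambda R \quad \text{satisfies} \quad \ov{R'} = r \Nm(\lambda) / R' .
\end{equation}

\begin{lemma}\label{lem:formula}
  Suppose that $L \neq k$. For every odd $j \in S$, the norm obstruction is the
  class of $a_j a_{m-j} / (a_0 a_m)$. In particular, it is trivial if $m$ is
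  odd.
\end{lemma}
\begin{proof}
  The polynomials $\ov{P}(t)$ and $t^m P(r/t) / (r^m b_m)$ have the same roots
  and the same constant term, so they are equal. Thus $r^j \, \ov{b_j} = b_{m-j}
  / b_m$, and
  \begin{equation}\label{eq:formula}
    r^j \Nm(b_j) = \frac{b_j b_{m-j}}{b_m} = \frac{a_j a_{m-j}}{a_0 a_m}
  \end{equation}
  for all $j$. The first claim follows since $r^2 = \Nm(r)$. For the second,
  take $j = m$.
\end{proof}

Since $\gcd(S) = 1$, an odd $j \in S$ always exists. So this formula covers all
curves, whereas that of~\cite[Lem.3.13(i)]{lrs} is for generic ones.

\begin{remark}\label{rem:compare}
  Let us check that Definition~\ref{def:obs} agrees with~\cite[Defs.3.5,
  3.12]{lrs}. This serves only to match the statements, and is not used in our
  proofs.

  In~\cite{lrs}, the invariant extension is the field of definition of the point
  of weighted projective space given by the \emph{homogeneous diagonal
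  invariants}. These are monomials $\prod a_j^{v_j}$ with $\sum (2j-m) v_j = 0$,
  weighted by their degree. They are selected so that those not vanishing at $F$
  generate the group of all such Laurent monomials in the nonzero $a_j$. The
  field of definition of a point of weighted projective space is generated by
  the Laurent monomials of weight $0$ in its nonzero coordinates. Here these are
  the products $\prod a_j^{v_j}$ of nonzero coefficients with $\sum v_j = \sum j
  v_j = 0$. By~\eqref{eq:P}, each nonzero $b_j$ is such a product, and each such
  product equals $\prod b_j^{v_j}$. So this field is our $L$.

  The norm obstruction of~\cite{lrs} is read off from an equation over $L$ with
  set of roots $R' = \lambda R$ for some $\lambda \in K^*$. It is the class of
  the $r'$ for which $t \mapsto r'/t$ carries $R'$ to $\ov{R'}$. (The class is
  its own inverse, so conventions on matrix actions play no role.) As $R$ and
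  $\lambda R$ are both stable under $\Gal(K|L)$, Lemma~\ref{lem:rigid}(i) gives
  $\lambda \in L$. Then $r' = r \Nm(\lambda)$ by~\eqref{eq:scale}.
\end{remark}

\section{Obstruction and descent}\label{sec:descent}

\subsection{Hyperelliptic descent}

Any descent exhibits $r$ as the norm of a function.

\begin{lemma}\label{lem:theta}
  Suppose that $L \neq k$ and that $\Xm$ descends. View the map $\varphi$
  in~\eqref{eq:phi} as a rational function on $\Qm_0$. Then its $n$-th power
  $\theta$ is defined over $L$, and $\theta \ov{\theta} = r$.
\end{lemma}
\begin{proof}
  Since $W_0$ is $\Gamma$-stable, $A = \varphi^\sigma \circ \varphi^{-1}$ sends
  $W$ to $W^\sigma$. By Lemma~\ref{lem:rigid}(ii) we get $\theta^\sigma =
  A(\varphi)^n = \nu_\sigma(\theta)$. Now apply~\eqref{eq:nu}.
\end{proof}

\begin{theorem}[{\cite[Thm.3.14]{lrs}}]\label{thm:main}
  Let $\Xm$ be a hyperelliptic curve over $K$ of type $(i,n,m)$ with $n > 1$,
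  with field of moduli $k$ and invariant extension $L$.
  \begin{enumerate}[(i)]
    \item We have $[L:k] \leq 2$, and $\Xm$ has an equation of type $(i,n,m)$
      over $L$.
    \item If $i = 1$, then $\Xm$ has an equation of type $(1,n,m)$ over $k$.
    \item If $i \in \{0,2\}$, then $\Xm$ descends hyperelliptically if and only
      if its norm obstruction is trivial. This is always so when $m$ is odd.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The equation $y^2 = x^\varepsilon P(x^n)$ is defined over $L$. With
  Proposition~\ref{prop:L} this proves (i) and (ii), and also (iii) when $L =
  k$. So let $L = k(\sqrt{d}) \neq k$. By Lemma~\ref{lem:formula}, only the
  equivalence in (iii) remains.

  Suppose that $\Xm$ descends hyperelliptically, so that $\Qm_0 = \PP^1$ in
  Lemma~\ref{lem:theta}. The function $\theta$ has only one zero and one pole.
  If $p$ is any other point of $\PP^1(k)$, then $r = \Nm(\theta(p))$.

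  Conversely, suppose that $r = \Nm(\lambda)$. Replace $R$ by $\lambda^{-1} R$,
  so that $\ov{R} = 1/R$ by~\eqref{eq:scale}, and consider the M\"obius
  transformation
  \begin{equation}\label{eq:cayley}
    \gamma(u) = \frac{u + \sqrt{d}}{u - \sqrt{d}} .
  \end{equation}
  If $\sigma$ is trivial on $L$, then $W^\sigma = W$ and $\gamma^\sigma(u) =
  \gamma(u)$. If not, then $W^\sigma = 1/W$, because $E$ is empty or
  $\{0,\infty\}$, and $\gamma^\sigma(u) = 1/\gamma(u)$. In both cases $\sigma$
  preserves $\gamma^{-1}(W)$. Hence $\Xm$ descends hyperelliptically.
\end{proof}

\subsection{General descent}

The first part of the next theorem is~\cite[Thm.3.19]{lrs}. The second
is~\cite[Thm.1.6]{lrs} for the curves considered here.

\begin{theorem}\label{thm:general}
  Let $\Xm$ be as in Theorem~\ref{thm:main}, of genus $g$.
  \begin{enumerate}[(i)]
    \item If $n$ and $g$ are both odd, then $\Xm$ has a descent.
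    \item If $n$ or $g$ is even and $\Xm$ has a descent, then it has a
      hyperelliptic descent.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We may assume that $L = k(\sqrt{d}) \neq k$, so that $i \neq 1$.

  (i) Replace $R$ by $r^{(n-1)/2} R$. Then $\ov{R} = r^n / R$
  by~\eqref{eq:scale}, and so $\ov{W} = r/W$. Let $h \in L(x)$ be a function
  with divisor
  \begin{equation*}
    \sum_{p \in W} [p] - (g+1) \bigl( [0] + [\infty] \bigr) .
  \end{equation*}
  As $g+1$ is even, $y^2 = h(x)$ is an equation for $\Xm$. Let $\tau$ be the
  involution of $L(x)$ that conjugates $L$ and sends $x$ to $r/x$. Then $\tau(h)
  = \ov{h}(r/x)$ has the same divisor as $h$, so it is a constant multiple of
  $h$. At least one of $h + \tau(h)$ and $\sqrt{d}\,(h - \tau(h))$ is nonzero.
  Call it $h_0$; it is a constant multiple of $h$ fixed by $\tau$.

  Define $u$ and $v$ by $x = u + v \sqrt{d}$ and $r/x = u - v \sqrt{d}$. They
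  are fixed by $\tau$ and $L(x) = k(u,v)(\sqrt{d})$, so $k(u,v)$ is the fixed
  field of $\tau$ and contains $h_0$. We obtain the descent
  \begin{equation}\label{eq:conic}
    u^2 - d v^2 = r, \qquad y^2 = h_0(u,v) .
  \end{equation}

  (ii) Let $\Xm_0$ be a descent and $\Qm_0 = \Xm_0/\iota$. The curve $\Qm_0$ has
  $k$-rational divisors of degree $-2$, namely its canonical divisors, and of
  degree $g-1$, namely the hyperplane sections of the canonical image of
  $\Xm_0$. If $g$ is even, then it has one of degree $1$, so $\Qm_0 \cong \PP^1$
  over $k$ by Riemann--Roch.

  Now let $n$ be even, and take $\theta$ as in Lemma~\ref{lem:theta}. Its only
  zero $p$ is $L$-rational, and since $\theta \ov{\theta} = r$, its divisor is
  $n([p] - [\ov{p}])$. As $\Qm_0 \cong \PP^1$ over $L$, there is a function $\xi
  \in L(\Qm_0)$ with divisor $[p] - [\ov{p}]$. Comparing divisors, we find that
  $\theta = c \xi^n$ with $c \in L^*$ and that $s = \xi \ov{\xi}$ lies in $k^*$.
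  Therefore $r = \Nm(c) s^n = \Nm(c s^{n/2})$, and Theorem~\ref{thm:main}
  applies.
\end{proof}

\begin{remark}
  The quotient $\Xm/\Aut(\Xm)$ is the line with coordinate $t = x^n$, and the
  maps $\nu_\sigma$ form its canonical descent datum. By~\eqref{eq:nu}, its
  canonical model $\Bm_0$ is $\PP^1$ if $L = k$ and the conic $u^2 - d v^2 = r$
  otherwise. So Theorem~\ref{thm:main} also gives, for these curves, the
  criterion of~\cite[Thm.1.13]{lrs}: a hyperelliptic descent exists if and only
  if $\Bm_0(k) \neq \emptyset$.
\end{remark}

\section{Algorithm and examples}\label{sec:ex}

The proofs above amount to the following procedure.

\begin{algo}
  Let $\Xm$, with field of moduli $k$, be given by an equation~\eqref{eq:form}
  of type $(i,n,m)$ with $n > 1$.
  \begin{enumerate}[(i)]
    \item Compute $P$ from~\eqref{eq:P}. If $P \in k[t]$, return $y^2 =
      x^\varepsilon P(x^n)$.
    \item Write $L = k(\sqrt{d})$ and compute
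      $r = \prod_{j \in S} \bigl( a_j a_{m-j} / (a_0 a_m) \bigr)^{e_j}$. This
      formula follows from~\eqref{eq:formula} and $w(P) = 1$.
    \item If $r = \Nm(\lambda)$, return $y^2 = f_0(u)$, where $f_0$ is the monic
      polynomial proportional to $(u^2 - d)^\varepsilon (u - \sqrt{d})^{mn}
      P(\lambda \gamma(u)^n)$, with $\gamma$ as in~\eqref{eq:cayley}.
    \item If $r$ is not a norm, return~\eqref{eq:conic} when $ng$ is odd. When
      $ng$ is even, there is no descent.
  \end{enumerate}
\end{algo}

We illustrate this over $k = \QQ$ with the curves $y^2 = F(x^n)$ of type
$(0,n,4)$ in~\cite[Exs.4.4--4.6]{lrs}. They are given by
\begin{equation*}
  F(t) = (7 + \sqrt{d}) t^4 + (3 - 2\sqrt{d}) t^3 + 12 \sqrt{d}\, t^2
  - \rho (3 + 2\sqrt{d}) t - \rho^2 (7 - \sqrt{d})
\end{equation*}
for certain integers $d$ and $\rho$. Since $t^4 F(\rho/t) = -\rho^2 \ov{F}(t)$,
we have $L = \QQ(\sqrt{d})$, and we may work with $F$ and $\rho$ in place of $P$
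and $r$.

\begin{example}
  Let $d = 3$, $\rho = 13$ and $n = 2$. Then $\rho = \Nm(\lambda)$ for $\lambda
  = 4 + \sqrt{3}$. Expanding $(u - \sqrt{3})^8 F(\lambda \gamma(u)^2) / (8
  \sqrt{3} \lambda^2)$ gives the descent
  \begin{align*}
    y^2 = {} & 19 u^8 + 320 u^7 + 1542 u^6 + 6576 u^5 + 12006 u^4 \\
    & + 19728 u^3 + 13878 u^2 + 8640 u + 1539 ,
  \end{align*}
  which is the equation found in~\cite[Ex.4.5]{lrs}.
\end{example}

\begin{example}
  Let $d = 2$ and $\rho = 3$. The prime $3$ is inert in $L$, so it is not a
  norm. For $n = 2$ the curve therefore has no model over $\QQ$. For $n = 3$ it
  has genus $5$, so it descends, though not hyperelliptically. We can take $h_0
  = 81 F(x^3/3) / (2 \sqrt{2}\, x^6)$, and~\eqref{eq:conic} becomes
  \begin{equation*}
    u^2 - 2 v^2 = 3, \qquad y^2 = U^2 + 14 U V + 2 V^2 - 6 U + 9 V + 54 ,
  \end{equation*}
  where $U = u^3 + 6 u v^2$ and $V = 3 u^2 v + 2 v^3$.
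\end{example}

\section{Conclusions and remaining cases}\label{sec:conc}

For a nontrivial tamely cyclic reduced automorphism group, both descent problems
are governed by the relation $\ov{R} = r/R$. Once a normal form is known, the
only step that is not given by a formula is solving $\Nm(\lambda) = r$.

The method depends on the two fixed points of $\CG_n$. Like the two theorems it
proves, it does not cover reduced automorphism groups that are trivial or not
tamely cyclic. For the former we refer to~\cite{mestre,lr} and for the latter
to~\cite{huggins,bresciani}; the last of these also treats imperfect fields.

\begin{thebibliography}{10}

\bibitem{bresciani}
G.~Bresciani.
\newblock The field of moduli of a divisor on a rational curve.
\newblock {\em J. Algebra}, 647:72--98, 2024. arXiv:2211.03438.

\bibitem{carquer}
G.~Cardona and J.~Quer.
\newblock Field of moduli and field of definition for curves of genus 2.
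\newblock {\em Lecture Notes Ser. Comput.}, 13:71--83, 2005.

\bibitem{debems}
P.~D\`ebes and M.~Emsalem.
\newblock On fields of moduli of curves.
\newblock {\em J. Algebra}, 211(1):42--56, 1999.

\bibitem{hartshorne}
R.~Hartshorne.
\newblock {\em Algebraic geometry}, volume~52 of Graduate Texts in Mathematics.
\newblock Springer-Verlag, New York, 1977.

\bibitem{huggins}
B.~Huggins.
\newblock Fields of moduli of hyperelliptic curves.
\newblock {\em Math. Res. Lett.}, 14(2):249--262, 2007.

\bibitem{lr}
R.~Lercier and C.~Ritzenthaler.
\newblock Hyperelliptic curves and their invariants: geometric, arithmetic and
  algorithmic aspects.
\newblock {\em J. Algebra}, 372:595--636, 2012. Numbering as in arXiv:1111.4152.

\bibitem{lrs}
R.~Lercier, C.~Ritzenthaler, and J.~Sijsling.
\newblock Explicit Galois obstruction and descent for hyperelliptic curves with
  tamely cyclic reduced automorphism group.
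\newblock {\em Math. Comp.}, 85(300):2011--2045, 2016. Numbering as in
  arXiv:1301.0695.

\bibitem{marinatto}
A.~Marinatto.
\newblock The field of definition of point sets in $\mathbb{P}^1$.
\newblock {\em J. Algebra}, 381:176--199, 2013.

\bibitem{mestre}
J.-F. Mestre.
\newblock Construction de courbes de genre $2$ \`a partir de leurs modules.
\newblock In {\em Effective methods in algebraic geometry}, volume~94 of {\em
  Progr. Math.}, pages 313--334. Birkh\"auser, Boston, 1991.

\bibitem{weil}
A.~Weil.
\newblock The field of definition of a variety.
\newblock {\em Amer. J. Math.}, 78:509--524, 1956.

\end{thebibliography}
\end{document}
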